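\documentclass[aps,pre,twocolumn,nofootinbib,amsmath,amssymb]{revtex4}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Prob}{\operatorname{Prob}}

\begin{document}

\title{Exact distributions and uniform asymptotics for arbitrary
sequences of Parrondo's games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Parrondo's games whose rules may change arbitrarily from round
to round. For capital dependent games of any period we determine exactly
which probability distributions occur after $t$ rounds. Within each
residue class of the capital, every such distribution is that of a sum of
independent coin tosses. We deduce a saddle point formula on the whole
support, with an error constant independent of the period, the coins and
their order. We find all possible large deviation functions, show that
none has sub-phases, and obtain sharp bounds on the variance and the
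tails. For history dependent games with any finite memory and
non-degenerate coins we also prove a saddle point formula up to the edges
of the support.
\end{abstract}

\maketitle

Parrondo's games are discrete time models of a flashing Brownian ratchet,
in which losing games combine into a winning one. In the capital
dependent version the coin is selected by the capital modulo a period $M$
\cite{ha99}. In the history dependent version it is selected by the last
few outcomes \cite{pa00}. The games may be mixed at random, or played in
a periodic, quasiperiodic or disordered sequence, and the mean gain is
very sensitive to this order \cite{di08,lu19}.

Less is known about the distribution of the capital. Ethier and Lee
\cite{et09} proved central limit theorems for random mixtures and
periodic patterns. Zadourian, Saakian and Kl\"umper \cite{za16} wrote the
distribution for time independent rules as a Fourier integral. They found
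oscillations with two limiting curves and gave saddle point asymptotics
without an error estimate. They also raised the possibility that the
large deviation function splits into sub-phases.

For time dependent rules the strongest results we know come from the
theory of inhomogeneous Markov chains. Dolgopyat and Sarig \cite{do23}
proved local limit theorems, including large deviations within certain
thresholds, and Edgeworth corrections are given in \cite{do21}. These
works assume uniform ellipticity, and the recent extension \cite{ha26}
keeps a lower ellipticity condition. Their constants depend on the chain,
and they do not describe the edges of the support. Zeros of the current
generating function were studied for a driven two-state process in
\cite{yo22}.

Here we treat all sequences of capital dependent games at once, with no
ellipticity or stationarity assumption. We characterize their
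distributions (Result 1), factorize them (Result 2), prove asymptotics
with an absolute error constant (Result 3) and classify the large
deviation functions (Result 4). For periodic patterns we make the
asymptotics explicit (Result 5). Then we turn to games with memory
(Result 6).

The algebraic tools are known. Total nonnegativity of one dimensional
walks goes back to Karlin and McGregor \cite{ka59}. The real zeros and
interlacing behind Result 2 are part of the theory of periodic totally
nonnegative matrices \cite{la12,at24}. The matrices in Result 1 are
generalized Hurwitz matrices \cite{go04}. Our elimination is a form of
the factorization of Holtz, Khrushchev and Kushel \cite{ho16}, arranged
to allow vanishing probabilities and to use exactly $t$ factors. For the
passage from zeros to limit theorems see \cite{pi97,le16}. Our
contribution is the resulting solution of the games and the uniform
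estimates.

Unless stated otherwise, $C$, $C_0$ and the constants in $O(\cdot)$ are
absolute.

\medskip
{\bf A walk with independent steps.}

We begin with the simplest case, to which the others will be reduced. A
\emph{Bernoulli sum} $S$ is a sum of independent variables that equal $1$
with probabilities $\theta_i\in[0,1]$ and $0$ otherwise. Its mean is
$\mu=\sum\theta_i$ and its variance is $v=\sum\theta_i(1-\theta_i)$. For
$\varphi(\omega)=\langle e^{i\omega(S-\mu)}\rangle$ we have
$|\varphi|^2=\prod[1-4\theta_i(1-\theta_i)\sin^2(\omega/2)]$, so that
\begin{equation}
|\varphi(\omega)|\le e^{-bv\omega^2},\qquad|\omega|\le\pi,
\label{h1}
\end{equation}
with $b=2/\pi^2$. Fourier inversion gives
\begin{equation}
\max_n\Prob(S=n)\le C/\sqrt v .
\label{anti}
\end{equation}
The second derivative of $\ln(1-\theta+\theta e^{i\omega})$ is
$-\theta(1-\theta)e^{i\omega}/(1-\theta+\theta e^{i\omega})^2$. For
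$|\omega|\le\omega_0=1$ the next two derivatives are therefore
$O(\theta(1-\theta))$. Hence, for $|\omega|\le\omega_0$,
\begin{equation}
\begin{gathered}
\varphi(\omega)=\exp(-v\omega^2/2-i\chi\omega^3+R),\\
|\chi|\le Av,\qquad |R|\le Av\omega^4,
\end{gathered}
\label{h2}
\end{equation}
where $\chi$ is a real constant and $A$ is absolute. Put
$g(y,v)=e^{-y^2/2v}/\sqrt{2\pi v}$. We need the following form of the
standard Edgeworth estimate.

\emph{Lemma 1. Let $S$ be any integer valued variable with mean $\mu$ and
variance $v\ge1$ that obeys Eqs.~(\ref{h1}) and (\ref{h2}). Then for
every integer $n$, with $y=n-\mu$,
\begin{equation}
|\Prob(S=n)-g(y,v)|\le C'\,\frac{\min(1+|y|,\sqrt v)}{v^{3/2}},
\label{llt}
\end{equation}
where $C'$ depends only on $A,b,\omega_0$.}

To prove this, decrease $\omega_0\le1$ until
$A(\omega_0+\omega_0^2)\le1/4$. For $|\omega|\le\omega_0$,
\[
\varphi=e^{-v\omega^2/2}(1-i\chi\omega^3)
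+O\big((v\omega^4+v^2\omega^6)e^{-v\omega^2/4}\big),
\]
with constants depending on $A$. Insert this into
$\Prob(S=n)=\int_{-\pi}^{\pi}\varphi\,e^{-i\omega y}d\omega/2\pi$. The
remainder and the range $|\omega|>\omega_0$ contribute $O(v^{-3/2})$. The
Gaussian term gives $g(y,v)+O(v^{-3/2})$. In the cubic term only
$\sin\omega y$ survives, and $|\sin\omega y|\le\min(1,|\omega y|)$. This
term is thus $O(\min(v^{-1},|y|v^{-3/2}))$, which proves the lemma.

\medskip
{\bf Walks with periodic rules.}

The capital starts at $X_0=0$. In round $s$ a player with capital $x$
wins one unit with probability $p_s(x)=p_s(x+M)\in[0,1]$, and otherwise
loses one unit. We call the sequence $(p_s)$ a \emph{schedule}. It is
arbitrary. A random mixture of games is the schedule with averaged
probabilities.

Let $W_t=(X_t+t)/2$ be the number of wins, and put
\[
L=M\ \ (M\text{ odd}),\qquad L=M/2\ \ (M\text{ even}).
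\]
The function $a_s(k)=p_s(2k-s+1)$ has period $L$, and every $L$-periodic
function with values in $[0,1]$ arises in this way. The master equation
for $P(k,t)=\Prob(W_t=k)$ is
\begin{align}
P(k,t)={}&[1-a_t(k)]P(k,t-1)\nonumber\\
&+a_t(k-1)P(k-1,t-1).
\label{master}
\end{align}
Thus $P(k,t)=T(0,k)$, where $T=B_1\cdots B_t$, and the only nonzero
entries of $B_s$ are $B_s(k,k)=1-a_s(k)$ and $B_s(k,k+1)=a_s(k)$,
$k\in\mathbb Z$. Note that $T(j+L,k+L)=T(j,k)$.

One example will turn out to be extremal. Cut time into blocks of $L$
rounds. In the first round of block $i$ toss a coin with bias $\theta_i$,
and in the other $L-1$ rounds repeat its outcome. This is allowed,
because inside a block the two branches lie in different classes modulo
$L$, and at its end they lie in the same class. For this \emph{block
schedule}, $W_{Ln}/L$ is the Bernoulli sum with parameters
$\theta_1,\dots,\theta_n$.

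A matrix is \emph{totally nonnegative} (TN) if all its minors are
nonnegative. We use two classical theorems.

(i) A polynomial $\sum c_nz^n\not\equiv0$ whose Toeplitz matrix
$(c_{n-i})_{i,n\in\mathbb Z}$ is TN has all its zeros in $(-\infty,0]$
\cite{ai52}.

(ii) Let the last nonzero entry in the first row of a finite TN matrix
lie in column $k$, and let the entry before it be positive. Subtracting
from column $k$ the multiple of column $k-1$ that cancels this last entry
leaves the matrix TN \cite{wh52}.

\emph{Lemma 2. Statement (ii) holds for any row $i$ in place of the
first, provided that all rows above $i$ vanish in the columns $\ge k-1$.}

We use induction on the number of rows above $i$. Call the matrix $H$,
and consider a minor of the modified matrix. If it avoids row 1, delete
that row. Otherwise let $j$ be its first column. We may assume that row 1
has a nonzero entry in the minor, so $j<k-1$. If $H(1,j)=0$, the
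$2\times2$ minors containing that nonzero entry force column $j$ to
vanish, and the minor is zero.

If $H(1,j)>0$, delete the columns left of $j$ and take the Schur
complement of this entry. Its minors are minors of $H$ divided by
$H(1,j)$, so it is TN. It agrees with $H$ in the columns $\ge k-1$, so
the induction hypothesis applies to it. Our minor is $H(1,j)$ times a
minor of the modified complement. This proves the lemma.

\emph{Result 1. A probability distribution $P$ on $\{0,\dots,t\}$,
extended by zero, is the law of $W_t$ for some schedule of period $M$ if
and only if the matrix
\begin{equation}
H_P(i,k)=P(k-Li),\qquad i,k\in\mathbb Z,
\label{hur}
\end{equation}
is TN.}

Nonnegative bidiagonal matrices are TN. By the Cauchy--Binet formula so
is $T$, and hence so is its submatrix $T(Li,k)=H_P(i,k)$.

For the converse, let $P\ne0$ be supported in $\{0,\dots,t\}$ with $H_P$
TN. We first show that $P$ is proportional to row $0$ of a product
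$B_1\cdots B_t$ of nonnegative $L$-periodic upper bidiagonal matrices,
not necessarily stochastic. We use induction on $t$. The case $t=0$ is
trivial, and if $P(t)=0$ we take $B_t=1$.

Let $P(t)>0$ and $t-L<j<t$. For $i\ge1$,
\[
P(j)P(t-Li)-P(t)P(j-Li)\ge0 .
\]
So $P(j)=0$ forces $P$ to vanish on the whole class of $j$ modulo $L$. If
this happens for all such $j$, then $P$ lives on one class. By (i) it is
then produced by $(t\bmod L)$ sure wins followed by a block schedule.

Otherwise take the largest $j<t$ with $P(j)>0$, and put $c=P(t)/P(j)$.
For all $k\equiv t\pmod L$ define
\begin{equation}
\begin{aligned}
P'(k-1)&=P(k-t+j),\\
P'(k)&=P(k)-cP'(k-1),
\end{aligned}
\label{elim}
\end{equation}
and let $P'=P$ on the remaining classes. Then $P'\ne0$ is supported in
$\{0,\dots,t-1\}$ and $P=P'B_t$. Here $B_t$ is the identity, except that
for these $k$ we have $B_t(k-1,k)=c$, and also $B_t(k-1,k-1)=0$ if
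$j<t-1$.

The matrix $H_{P'}$ is TN. Indeed, the first line of Eq.~(\ref{elim})
either does nothing, or replaces zero columns by copies of the nearest
nonzero column on their left. The second line applies Lemma 2 to each
pair of columns $(k-1,k)$, with the row $i=(k-t)/L$. These pairs are
disjoint and each operation preserves the zero entries, so they can be
treated in turn. Any minor involves only finitely many of them. This
closes the induction.

It remains to make the factors stochastic. The row sums $f_s(k)$ of
$B_{s+1}\cdots B_t$ are $L$-periodic, and $f_t=1$. Put
\[
a_s(k)=B_s(k,k+1)f_s(k+1)/f_{s-1}(k),
\]
with $a_s(k)=0$ if the denominator vanishes. Along a path of positive
weight the factors $f_s$ telescope, so its probability under this
schedule is its weight divided by $f_0(0)$. These probabilities sum to
one. Hence $W_t$ has law $P$, and Result 1 is proved.

The proof is constructive: from an admissible distribution it produces a
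schedule that generates it.

\medskip
{\bf The factorization into independent coins.}

For $0\le j,l<L$ define the polynomials
\[
F_{jl}(z)=\sum_{n\ge0}T(j,l+Ln)z^n .
\]
For real $\kappa$, weight each path of $t$ rounds by its probability
times $e^{\kappa\cdot\rm wins}$. If $F_{jl}\ne0$, let $m_{jl}$ and
$\sigma_{jl}^2$ be the weighted mean and variance of the number of wins
among the paths from $j$ to the class $l$.

\emph{Result 2. Let $F\ne0$ be a nonnegative combination of the entries
of one row, or of one column, of $(F_{jl})$. Then
\begin{equation}
F(z)=F(1)\prod_i(1-\theta_i+\theta_iz),\qquad\theta_i\in[0,1].
\label{fact}
\end{equation}
In particular, $\lfloor W_t/L\rfloor$ is exactly a Bernoulli sum, both
unconditionally and given $W_t$ modulo $L$. For two nonzero entries in
the same row or column, and every $\kappa$,
\begin{equation}
|m_{jl}-m_{j'l'}|\le2L,\qquad
|\sigma_{jl}^2-\sigma_{j'l'}^2|\le L^2/2 .
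\label{comp}
\end{equation}}

The Toeplitz matrix of $\sum_lc_lF_{jl}$ has the entries
$\sum_lc_lT(j+Li,l+Ln)$. It is obtained from $T$ by selecting rows and
merging adjacent columns with weights $c_l\ge0$, so it is TN. Columns of
$(F_{jl})$ are treated in the same way. By (i) the zeros of $F$ are
$-y_i\le0$, and Eq.~(\ref{fact}) holds with $\theta_i=1/(1+y_i)$.

Now let $F,\tilde F$ be the two entries, and let $N(y),\tilde N(y)$ count
their zeros in $|z|<y$. We claim that $|N(y)-\tilde N(y)|\le1$ whenever
$y>0$ and $F(-y)\tilde F(-y)\ne0$. As $c$ runs through $[0,1]$, a zero of
$(1-c)F+c\tilde F$ can cross the circle $|z|=y$ only at $-y$. This
happens for at most one value $c_0\in(0,1)$, and then
$(\tilde F-F)(-y)\ne0$. If the zero has multiplicity $d$, the nearby
zeros obey $(z+y)^d\sim{\rm const}\,(c-c_0)$ with a nonzero constant.
They are real on both sides of $c_0$ only if $d=1$. This proves the
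claim.

The weight replaces $F(z)$ by $F(\zeta z)$ with $\zeta=e^{L\kappa}$, so
$n$ remains a Bernoulli sum. Its mean and variance have the form
\[
\sum_if(y_i)=-\int_0^\infty f'(y)N(y)\,dy,
\]
with $f=\zeta/(\zeta+y)$ and $f=\zeta y/(\zeta+y)^2$, respectively. These
functions have total variation $1$ and $1/2$. The number of wins is
$l-j+Ln$, and Eq.~(\ref{comp}) follows.

\medskip
{\bf Oscillations and the saddle point formula.}

Let $Z(\kappa)=\langle e^{\kappa W_t}\rangle$, and let $Z_l(\kappa)$ be
the contribution of $W_t\equiv l\pmod L$. The $Z_l$ form one row of a
product of $t$ matrices of size $L\times L$. Put $m=(\ln Z)'$ and
$\sigma^2=(\ln Z)''$.

\emph{Result 3. For every $M$, every schedule with non-constant $W_t$,
every real $\kappa$ and every integer $k$, with $l=k\bmod L$,
\begin{equation}
\begin{gathered}
P(k,t)=\frac{LZ_l(\kappa)e^{-\kappa k}}{\sqrt{2\pi\sigma^2}}
\Big[e^{-(k-m)^2/2\sigma^2}+\epsilon\Big],\\
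|\epsilon|\le C\,\frac L\sigma\,
\min\Big(1,\frac{L+|k-m|}{\sigma}\Big).
\end{gathered}
\label{main}
\end{equation}}

If $Z_l=0$, both sides vanish. Otherwise
\begin{equation}
P(k,t)=Z_le^{-\kappa k}\Prob\big(S=(k-l)/L\big),
\label{tilt}
\end{equation}
where $S$ is a Bernoulli sum with mean $(m_{0l}-l)/L$ and variance
$v=\sigma_{0l}^2/L^2$. For $\sigma<2L$ this shows that $\epsilon$ is
bounded, which suffices.

Let $\sigma\ge2L$. The mean $m$ is an average of the $m_{0l}$. The
variance $\sigma^2$ is the average of the $\sigma_{0l}^2$ plus the
variance of the $m_{0l}$. Hence Eq.~(\ref{comp}) gives
\[
|m-m_{0l}|\le2L,\qquad|\sigma^2-\sigma_{0l}^2|\le3L^2/2 .
\]
Apply Lemma 1 with $y=(k-m_{0l})/L$. Then replace $y$ by $(k-m)/L$ and
$v$ by $\sigma^2/L^2$. Both changes are $O(1)$. Since
$\partial_vg=O(v^{-3/2})$ and
$\partial_yg=O(v^{-3/2}\min(|y|,\sqrt v))$, they do not change the order
of the error in Eq.~(\ref{llt}). This proves Eq.~(\ref{main}).

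Two choices of $\kappa$ are useful. At $\kappa=0$, Eq.~(\ref{main}) is a
single Gaussian multiplied by the periodic factor
$L\Prob(W_t\equiv k\bmod L)$. This describes the oscillations for every
schedule, under the sole condition $\Var W_t\gg L^2$.

For any $k$ strictly between the extreme values of $W_t$ we may instead
solve $m(\kappa)=k$. The \emph{relative} error is then at most
$CL^2/\sigma^2$, however small $P(k,t)$ is. This order cannot be
improved. For the block schedule with fair coins and an even number of
blocks, Stirling's formula gives $\epsilon\sim-L^2/(16\sigma^2)$ at
$k=t/2$.

\medskip
{\bf The absence of sub-phases.}

Let $V_t=t^{-1}\ln Z$. For a single irreducible game the limit of $V_t$
is analytic by the Perron--Frobenius theorem, and Ruelle \cite{ru79}
proved analyticity for stationary products of uniformly positive
matrices. We need neither hypothesis, and we can list all the limits.

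\emph{Result 4. For any schedule, which may also depend on $t$, every
sequence of times $t\to\infty$ has a subsequence along which $V_t$
converges to
\begin{equation}
V(\kappa)=\frac1L\int\ln(1-\theta+\theta e^{L\kappa})\,\nu(d\theta),
\label{V}
\end{equation}
where $\nu$ is a probability measure on $[0,1]$. Every $\nu$ occurs.
Along the subsequence, $W_t/t$ has the large deviation function
$u(x)=\inf_\kappa[V(\kappa)-\kappa x]$. It is analytic and strictly
concave for $\nu(\{1\})<x<1-\nu(\{0\})$, and equals $-\infty$ outside the
corresponding closed interval.}

By Result 2, $\lfloor W_t/L\rfloor$ is a Bernoulli sum with
$\lfloor t/L\rfloor$ parameters, some possibly zero. Their empirical
measures converge weakly along a subsequence to some $\nu$. As
$0\le W_t-L\lfloor W_t/L\rfloor<L$, this gives Eq.~(\ref{V}). A block
schedule whose biases are equidistributed according to $\nu$ realizes any
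given $\nu$.

The function (\ref{V}) is analytic for $|{\rm Im}\,\kappa|<\pi/L$, since
there the argument of the logarithm avoids $(-\infty,0]$. It is finite
and differentiable on the real axis, so the G\"artner--Ellis theorem
\cite{de98} gives the large deviation principle with rate $-u$. If $\nu$
lives on $\{0,1\}$, then $V$ is linear and the interval reduces to a
point. Otherwise $V''>0$, and $V'$ maps the real axis onto the stated
interval with an analytic inverse. This proves Result 4.

So the sub-phases suggested in \cite{za16} occur for no sequence of these
games. If all $p_s(x)\in[\delta,1-\delta]$ with $\delta>0$, then
$P(0,t),P(t,t)\ge\delta^t$ and $V\ge\ln\delta+\max(0,\kappa)$. In this
case $\nu$ has no atoms at $0$ or $1$, and $u$ is analytic on all of
$(0,1)$.

Equation (\ref{V}) also limits the risk of any schedule. Put
$\rho=\int\theta\,d\nu$, so that the capital grows at the rate
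$r=2\rho-1$. The same Bernoulli sum gives
$K=\lim\Var(X_t)/t=4L\int\theta(1-\theta)\,d\nu$. This integrand and that
of Eq.~(\ref{V}) are concave in $\theta$, so Jensen's inequality yields
\begin{gather}
K\le L(1-r^2),\label{K}\\
u(x)\le-\frac1L\Big[x\ln\frac x\rho+(1-x)\ln\frac{1-x}{1-\rho}\Big].
\end{gather}
Both are equalities for the block schedule with $\theta_i=\rho$.

One may also allow the capital to stay unchanged, as in \cite{za16}.
Suppose that this always has probability at least $1/2$. The one-round
matrix is then tridiagonal and diagonally dominant, so its principal
minors are nonnegative. Every nonzero minor of a tridiagonal matrix is a
product of principal minors and off-diagonal entries, so the matrix is
TN. By Result 1, $X_t+t$ has the law of the number of wins in $2t$ rounds
of Eq.~(\ref{master}) with $L=M$. The factorization, Eq.~(\ref{main}) and
the absence of sub-phases follow.

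Some restriction on holding is necessary. For $M=2$, let the first round
hold or win with equal probabilities. The two branches then have opposite
parities, and can be made to lose forever and to win forever. This gives
$t^{-1}\ln\langle e^{\kappa X_t}\rangle\to|\kappa|$.

\medskip
{\bf Periodic patterns.}

We return to games without holding. Let $0<p_s(x)<1$ and
$p_{s+\tau}=p_s$, where $\tau$ is chosen even if $M$ is even. In this
section $x,y$ run over the $L$ residues $2j\bmod M$. Let
$Q_{xy}(\kappa)$ be the total weight of the paths of $\tau$ rounds that
take the capital from $x$ to the class $y$.

For $t=n\tau$ the entries of $Q^n$ are the numbers
$e^{\kappa(l-j)}F_{jl}(e^{L\kappa})$, with $x\equiv2j$ and
$y\equiv2l-t$. They are all positive once $t\ge L$. So $Q$ has a simple
dominant eigenvalue $\lambda=e^{\tau V(\kappa)}$, with positive right and
left eigenvectors $\psi,\tilde\psi$. We normalize them by
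$\tilde\psi\cdot\psi=1$. This $V$ is the limit (\ref{V}). Hence
$0<V''\le L/4$, and $V'$ takes every value in $(0,1)$.

\emph{Result 5. Let $t=n\tau$ with $n\ge2$, let $0<k<t$, and let
$y=(2k-t)\bmod M$. Define $\kappa$ by $tV'(\kappa)=k$. If
$tV''(\kappa)\ge C_0L^2$, then
\begin{equation}
P(k,t)=\frac{L\psi_0\tilde\psi_y\,e^{tu(k/t)}}{\sqrt{2\pi tV''(\kappa)}}
\Big[1+O\Big(\frac{L^2}{tV''(\kappa)}\Big)\Big].
\label{per}
\end{equation}
Moreover $tV''(\kappa)\ge c\min(k,t-k)$, where $c>0$ depends only on the
pattern.}

Thus the formula is asymptotically exact whenever the numbers of wins and
of losses both diverge, however slowly. The proof has three steps. In the
first two, $s\ge L$ is a multiple of $\tau$.

First we show that, for all $j,l$, the paths of $s$ rounds have
\begin{equation}
m_{jl}=sV'+O(L),\qquad\sigma_{jl}^2=sV''+O(L^2).
\label{mom}
\end{equation}
Multiply the weight of each path from $x$ to $y$ by
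$\tilde\psi_x\psi_ye^{-sV}$. This defines a process that is stationary
under shifts by $\tau$. Its number of wins in $s$ rounds has the
generating function $e^{-sV(\kappa)}\tilde\psi Q(\kappa+w)^{s/\tau}\psi$.
By perturbation theory for a simple dominant eigenvalue, the mean is
$sV'$ and the variance $D_s$ satisfies $D_s/s\to V''$.

By two uses of Eq.~(\ref{comp}), the $m_{jl}$ lie in an interval of
length $4L$, and the $\sigma_{jl}^2$ in one of length $L^2$. This gives
the first formula, and also $D_s=\sigma_{jl}^2+O(L^2)$. Given the classes
at times $0,s,2s$, the two halves of a path are independent. So
$D_{2s}-2D_s$ is twice the covariance of their conditional means, and
$|D_{2s}-2D_s|\le8L^2$. Repeated doubling gives $|D_s-sV''|\le8L^2$,
which proves Eq.~(\ref{mom}).

Second we estimate $G^{(s)}=e^{-sV}Q^{s/\tau}$ when $sV''/L^2$ is large.
Take independent weighted paths from $x$ to $y$ and from $x'$ to $y'$. If
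they are ever in the same class, exchange their remaining outcomes at the
first such time. This map is injective and preserves the product of the
weights.

If the paths are never in the same class, their numbers of wins differ by
less than $L$. Given one number, at most two values remain for the other.
By Eqs.~(\ref{anti}) and (\ref{mom}), this event has probability at most
$q=CL/\sqrt{sV''}$. Hence, for all indices,
\[
G_{xy'}G_{x'y}\ge(1-q)G_{xy}G_{x'y'} .
\]
Multiply this inequality, and the one with $y$ and $y'$ exchanged, by
$\tilde\psi_{x'}\psi_{y'}$, and sum over $x',y'$. We get
\[
(1-q)\psi_x\tilde\psi_y\le G_{xy}\le\psi_x\tilde\psi_y/(1-q).
\]
So $E^{(s)}_{xy}=G^{(s)}_{xy}-\psi_x\tilde\psi_y$ is
$O(q)\psi_x\tilde\psi_y$. These matrices satisfy
$E^{(s+s')}=E^{(s)}E^{(s')}$. Split $t$ into two multiples of $\tau$,
each at least $t/3$. For large $C_0$ both are at least $L$, because
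$V''\le L/4$. We obtain
\[
(Q^n)_{0y}=e^{tV}\psi_0\tilde\psi_y\,[1+O(L^2/tV'')].
\]
This is the factor $Z_l$ in Eq.~(\ref{tilt}). By Eq.~(\ref{mom}), the
Bernoulli sum there has variance $tV''/L^2+O(1)$ and is evaluated within
$O(1)$ of its mean. Lemma 1 now gives Eq.~(\ref{per}).

Third we consider the edges. The eigenvalue $\lambda$ is algebraic in
$e^\kappa$. At $e^\kappa=0$ only the paths without wins remain, so $Q$ is
a permutation matrix with positive weights and $\lambda>0$. By Puiseux's
theorem, near $\kappa=-\infty$ the function $V$ is a convergent power
series in $e^{\kappa/d}$ for some integer $d\ge1$. It is not constant, so
$V''/V'$ has a positive limit. Exchanging wins and losses, $V''/(1-V')$
has a positive limit at $+\infty$. Since $V''$ is positive and
continuous, $V''\ge c\min(V',1-V')$. This finishes the proof of Result 5.

\medskip
{\bf The games with $M=3$.}

For a single game or a random mixture we have $L=3$ and $\tau=1$. Write
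$p_0,p_1,p_2\in(0,1)$ for the winning probabilities in the three classes
of the capital, and $q_i=1-p_i$. Put $z=e^\kappa$ and
$\alpha=p_0q_1+p_1q_2+p_2q_0$. Then
\[
Q=\begin{pmatrix}0&p_0z&q_0\\q_1&0&p_1z\\p_2z&q_2&0\end{pmatrix},
\]
and $\lambda=e^V$ is the positive root of
\begin{equation}
\lambda^3-\alpha z\lambda=p_0p_1p_2z^3+q_0q_1q_2 .
\end{equation}
The cofactors of $\lambda-Q$ give
$\psi_0\tilde\psi_y=N_y/(3\lambda^2-\alpha z)$, where
\begin{gather*}
N_0=\lambda^2-p_1q_2z,\qquad N_1=p_0z\lambda+q_0q_2,\\
N_2=q_0\lambda+p_0p_1z^2 .
\end{gather*}
With these expressions Eq.~(\ref{per}) gives the oscillating prefactor in
the tails as well as at the maximum.

The two limiting curves of \cite{za16} persist for every schedule with
$M=3$ and $\Var X_t\to\infty$. Let $\pi_y=\Prob(X_t\equiv y\bmod3)$ and
$\hat P(n,t)=\Prob(3n\le X_t\le3n+2)$. Since $X_t\equiv t\pmod2$,
Eq.~(\ref{main}) at $\kappa=0$ gives
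\begin{equation}
\hat P(n,t)=6\Pi\,g\big(3n-\langle X_t\rangle,\Var X_t\big)
+O\Big(\frac1{\Var X_t}\Big).
\end{equation}
Here $\Pi=\pi_0+\pi_2$ for even $n+t$, and $\Pi=\pi_1$ for odd $n+t$. By
Eq.~(\ref{K}), the largest variance per round at a given growth rate is
$3(1-r^2)$.

\medskip
{\bf Games with memory.}

Now let the winning probability depend on the round and on the last
$h\ge1$ outcomes, with a fixed initial history. We assume that it always
lies in $[\delta,1-\delta]$ with $\delta>0$. Some such condition is
needed, since repeating a first fair toss forever gives
$V=\max(0,\kappa)$.

In general $W_t$ is no longer a Bernoulli sum. The standard game B with
$h=2$ and no bias has $K=235/198$ \cite{et09}, whereas a Bernoulli sum
would give $K\le1$. The saddle point formula nevertheless holds on the
whole support. For the homogeneous case with $h=1$ see \cite{je11}. We
define $Z,m,\sigma,V_t$ as before.

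\emph{Result 6. For any such schedule and $0<k<t$, define $\kappa$ by
$m(\kappa)=k$. Then
\begin{equation}
P(k,t)=\frac{Z(\kappa)e^{-\kappa k}}{\sqrt{2\pi\sigma^2}}(1+\epsilon),
\quad|\epsilon|\le\frac{C_{h,\delta}}{\min(k,t-k)} .
\label{mem}
\end{equation}
Every limit of $V_t$ along a sequence of times is analytic, and its
function $u$ is analytic on $(0,1)$.}

In this proof the constants depend on $h$ and $\delta$. Exchanging wins
and losses, we may assume $z=e^\kappa\le1$. All probabilities refer to
the paths weighted by $e^{\kappa W_t}$.

Changing one outcome changes at most $h+1$ factors in the probability of
a path. Put $\beta=\delta^{h+1}$. Given all other outcomes, the odds of a
win in any round lie in $[\beta z,z/\beta]$. So a win has conditional
probability between $\beta z/2$ and $z/\beta$, and a loss at least
$\beta/2$. By averaging, the same bounds hold given only the past. In
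particular $m$ is of order $tz$.

We now use the conditioning argument of Dobrushin and Tirozzi
\cite{do77}. Fix all outcomes except those of the rounds
$1,h+2,2h+3,\dots$. The free outcomes are independent, and each has
variance at least $\beta^2z/4$. Equation (\ref{h1}) for their sum gives
\begin{equation}
\sigma^2\ge ctz,\qquad
|\varphi(\omega)|\le e^{-ctz\omega^2}\quad(|\omega|\le\pi).
\label{low}
\end{equation}

Next we show that $\langle e^{wW_t}\rangle\ne0$ in a complex disc
$|w|\le w_0$ independent of $t$ and $z$. The last $h$ outcomes form a
Markov chain. In $h$ rounds it reaches the state $o$ of $h$ losses with
probability at least $\gamma=(\beta/2)^h$, from any state. Call a complex
function $f$ of the state \emph{good} if $f(o)=1$ and its range has
diameter at most $\eta=\gamma/4$.

For a block of at most $h$ rounds, let $\hat f$ be the expectation of
$e^{w\cdot\rm wins}f(\text{final state})$ given the initial state. Let
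$\bar f$ be the same at $w=0$. If $f$ is good, then $|\bar f-1|\le\eta$.
Choose $w_0$ so that $(1+\eta)(e^{hw_0}-1)=\xi$, where $\xi=\gamma^2/12$.
Then $|\hat f-\bar f|\le\xi$, so $|\hat f|\ge1-\eta-\xi>0$.

For a full block the range of $\bar f$ has diameter at most
$(1-\gamma)\eta$. The range of $\hat f/\hat f(o)$ then has diameter at
most
\[
\frac{(1-\gamma)\eta+2\xi}{1-\eta-\xi}\le\eta ,
\]
because $\xi(2+\eta)\le3\gamma^2/16=\eta(\gamma-\eta)$. So
$\hat f/\hat f(o)$ is good. Start from $f=1$ at time $t$ and go backwards
through full blocks, ending with at most one shorter block. This proves
that $\langle e^{wW_t}\rangle\ne0$.

Thus $\Phi(w)=\ln\langle e^{wW_t}\rangle$ is analytic in the disc, with
$\Phi(0)=0$ and
\[
{\rm Re}\,\Phi\le\ln\langle e^{w_0W_t}\rangle\le(e^{w_0}-1)tz/\beta .
\]
By the Borel--Carath\'eodory and Cauchy inequalities, $\Phi$ and its
first four derivatives are $O(tz)$ for $|w|\le w_0/2$. Together with
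Eq.~(\ref{low}), this shows that $\sigma^2$ is of order $tz$, and hence
of order $k$. It also shows that $W_t$ obeys Eqs.~(\ref{h1}) and
(\ref{h2}). If $\sigma\ge1$, Lemma 1 with $y=0$ gives Eq.~(\ref{mem}). If
$\sigma<1$, both $k$ and $\epsilon$ are bounded, and Eq.~(\ref{mem})
holds as well.

Finally, $\Phi/t$ is uniformly bounded for $|w|\le w_0/2$. By Vitali's
theorem every limit $V$ is analytic and the derivatives converge. Our
estimates give $V''\ge ce^{-|\kappa|}$, $V'(-\infty)=0$ and
$V'(+\infty)=1$. Hence $u$ is analytic on $(0,1)$, and Result 6 is
proved.

\medskip
To conclude, the distributions of capital dependent Parrondo's games are
exactly those for which the matrix (\ref{hur}) is totally nonnegative.
Each consists of $L$ interleaved sums of independent coins whose means
and variances differ by amounts independent of time. This accounts for
the oscillations and excludes sub-phases, for any coins played in any
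order. It also gives asymptotics on the whole support with an absolute
error constant. For games with memory the asymptotics and the absence of
sub-phases remain valid, with constants that depend on $h$ and $\delta$.
We have not characterized the possible distributions for games with
memory, or for games with holding probabilities between $0$ and $1/2$.

\begin{thebibliography}{99}
\bibitem{ha99} G. P. Harmer and D. Abbott, Statist. Sci. {\bf 14}, 206
(1999).
\bibitem{pa00} J. M. R. Parrondo, G. P. Harmer, and D. Abbott, Phys. Rev.
Lett. {\bf 85}, 5226 (2000).
\bibitem{di08} L. Dinis, Phys. Rev. E {\bf 77}, 021124 (2008).
\bibitem{lu19} J.-M. Luck, \emph{Parrondo games as disordered systems},
arXiv:1905.04140.
\bibitem{et09} S. N. Ethier and J. Lee, Electron. J. Probab. {\bf 14},
1827 (2009).
\bibitem{za16} R. Zadourian, D. B. Saakian, and A. Kl\"umper, \emph{Exact
probability distribution functions for Parrondo's games},
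arXiv:1608.04482.
\bibitem{do23} D. Dolgopyat and O. Sarig, \emph{Local Limit Theorems for
Inhomogeneous Markov Chains} (Springer, 2023), arXiv:2109.05560.
\bibitem{do21} D. Dolgopyat and Y. Hafouta, \emph{A Berry-Esseen theorem
and Edgeworth expansions for uniformly elliptic inhomogeneous Markov
chains}, arXiv:2111.03738.
\bibitem{ha26} Y. Hafouta, L. Pathirana, and B. Williams, \emph{Local
limit theorems and Edgeworth expansions for some classes of inhomogeneous
Markov chains}, arXiv:2611.20233.
\bibitem{yo22} H. Yoshida and K. Takahashi, \emph{Dynamical Lee-Yang
zeros for continuous-time and discrete-time stochastic processes},
arXiv:2201.00946.
\bibitem{ka59} S. Karlin and J. McGregor, Pacific J. Math. {\bf 9}, 1141
(1959).
\bibitem{la12} T. Lam and P. Pylyavskyy, Adv. Math. {\bf 230}, 1222
(2012).
\bibitem{at24} C. A. Athanasiadis and D. G. Wagner, \emph{Veronese
sections and interlacing matrices of polynomials and formal power
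series}, arXiv:2404.12989.
\bibitem{go04} T. N. T. Goodman and Q. Sun, Appl. Comput. Harmon. Anal.
{\bf 16}, 69 (2004).
\bibitem{ho16} O. Holtz, S. Khrushchev, and O. Kushel, \emph{Generalized
Hurwitz matrices, generalized Euclidean algorithm, and forbidden sectors
of the complex plane}, arXiv:1506.07379.
\bibitem{pi97} J. Pitman, J. Combin. Theory Ser. A {\bf 77}, 279 (1997).
\bibitem{le16} J. L. Lebowitz, B. Pittel, D. Ruelle, and E. R. Speer,
J. Combin. Theory Ser. A {\bf 141}, 147 (2016).
\bibitem{ai52} M. Aissen, I. J. Schoenberg, and A. M. Whitney, J. Anal.
Math. {\bf 2}, 93 (1952).
\bibitem{wh52} A. M. Whitney, J. Anal. Math. {\bf 2}, 88 (1952); see also
S. M. Fallat and C. R. Johnson, \emph{Totally Nonnegative Matrices}
(Princeton University Press, 2011), Chap.~2.
\bibitem{ru79} D. Ruelle, Adv. Math. {\bf 32}, 68 (1979).
\bibitem{de98} A. Dembo and O. Zeitouni, \emph{Large Deviations
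Techniques and Applications}, 2nd ed. (Springer, 1998), Theorem 2.3.6.
\bibitem{je11} J. L. Jensen, \emph{On a saddlepoint approximation to the
Markov binomial distribution}, Thiele Centre Research Report No.~02
(Aarhus University, 2011).
\bibitem{do77} R. L. Dobrushin and B. Tirozzi, Commun. Math. Phys.
{\bf 54}, 173 (1977).
\end{thebibliography}

\end{document}
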